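\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The consistency strength of measuring ideals on $P_\kappa(\lambda)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $\lambda\geq 2^\kappa$, we find the exact consistency strength of a normal precipitous $\lambda$-measuring ideal on $P_\kappa(\lambda)$, and of generic $\lambda$-supercompactness with weak amenability. Each is equiconsistent with the version of generic supercompactness for sets together with a Woodin cardinal above $\lambda$. This is strictly weaker than $\lambda$-supercompactness, and even than the absence of a winning strategy for the challenger in the strong filter game of length $\omega$. So the equiconsistency of precipitous ideals, winning strategies and measurable cardinals fails in the two-cardinal setting. In the other direction, $\kappa$ is $\lambda$-supercompact if and only if the judge wins that game after one Cohen real is added. We answer two questions of Benhamou and Gitman.
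\end{abstract}

\maketitle

\section{Introduction}

Replacing a measure on $\kappa$ by a generic one does not lower consistency strength. Each of the following is equiconsistent with a measurable cardinal:
\begin{itemize}
\item (Jech, Magidor, Mitchell and Prikry \cite{JMMP}) There is a precipitous ideal.
\item (Nielsen and Welch \cite{NW}; Foreman, Magidor and Zeman \cite{FMZ}) The judge has a winning strategy in a filter game of length $\omega+1$ on an inaccessible cardinal.
\end{itemize}
These games go back to Holy and Schlicht \cite{HS}. The argument of \cite{FMZ} has two halves. A strategy produces a precipitous ideal, and the ideal produces an inner model with a measurable cardinal.

Benhamou and Gitman \cite{BG} introduced the games for $P_\kappa(\lambda)$ and carried over the first half. Suppose the judge has a winning strategy in their game $sG_\omega(\kappa,\lambda)$. They showed that $\kappa$ is then generically $\lambda$-supercompact with weak amenability (wa). Assuming $2^\lambda=\lambda^+$ and a non-saturation hypothesis, they also built a normal precipitous ideal on $P_\kappa(\lambda)$ which is \emph{$\lambda$-measuring}. Benhamou and Weltsch \cite{BW} obtained such ideals with closed dense trees from longer games.

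This paper is about the second half: does the ideal give back a $\lambda$-supercompact cardinal? A precipitous ideal alone does not, since Goldring \cite{Go} obtained one from a Woodin cardinal. A measuring ideal is far stronger. It makes $\kappa$ completely $\lambda$-ineffable, and $\mu$-supercompact whenever $\kappa\le\mu$ and $2^{\mu^{<\kappa}}\leq\lambda$ \cite{BG}. Its strength therefore lies beyond the reach of present core model theory. We determine it nevertheless.

\subsection*{The exact strength}
Throughout, $\kappa\leq\lambda$ are regular uncountable cardinals and $\lambda^{<\kappa}=\lambda$.

\begin{thmA}
For $\lambda\geq 2^\kappa$, the following are equiconsistent.
\begin{enumerate}
\item There is a normal precipitous $\lambda$-measuring ideal on $P_\kappa(\lambda)$.
\item $\kappa$ is generically $\lambda$-supercompact with wa.
\item $\kappa$ is generically $\lambda$-supercompact with wa for sets, and there is a Woodin cardinal above $\lambda$.
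\end{enumerate}
\end{thmA}

The proof moves between models with the same $H_{\lambda^+}$. So the theorem remains true if we add to all three clauses any first-order statement about $(H_{\lambda^+},\in,\kappa,\lambda)$, such as ``$\lambda=\kappa^+$'' or ``$\lambda$ is the least inaccessible above $\kappa$''.

The Woodin cardinal cannot be dropped: the version for sets is strictly weaker than (2). When there is a Woodin cardinal above $\lambda$, however, the two versions are equivalent. This answers \cite[Question 9.2]{BG}.

\subsection*{Comparison with the games}

\begin{thmB}
Suppose $\lambda\geq2^\kappa$ and the challenger has no winning strategy in $sG_\omega(\kappa,\lambda)$. Then each clause of Theorem A holds in a transitive set model of $\ZFC$, at cardinals $\bar\kappa,\bar\lambda$ for which that model's $(H_{\bar\lambda^+},\in,\bar\kappa,\bar\lambda)$ is elementarily equivalent to $(H_{\lambda^+},\in,\kappa,\lambda)$.
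\end{thmB}

The hypothesis holds if the judge has a winning strategy, and so if $\kappa$ is $\lambda$-supercompact. Thus the second half of the Foreman--Magidor--Zeman argument is false in two cardinals: passing from the strategy to the ideal loses consistency strength. We also obtain a negative answer to \cite[Question 9.6]{BG}. A generically $\lambda$-supercompact cardinal with wa may be one at which the \emph{challenger} wins $sG_\omega(\kappa,\lambda)$.

Our last theorem shows that a winning strategy for the judge is much closer to supercompactness than the ideal is.

\begin{thmC}
Let $c$ be a Cohen real over $V$. Then $\kappa$ is $\lambda$-supercompact if and only if the judge has a winning strategy in $sG_\omega(\kappa,\lambda)$ in $V[c]$.
\end{thmC}

We do not determine the consistency strength of a winning strategy for the judge in an arbitrary universe; see Section \ref{sec:problems}.

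The main device is a property of $H_{\lambda^+}$, being \emph{$\lambda$-guided}, which holds all of the supercompact strength and passes down to inner models containing $H_{\lambda^+}$. What remains is a question about one Woodin cardinal, which determinacy can handle. The sections are arranged as follows:
\begin{itemize}
\item In \S\ref{sec:guides} we define guided cardinals and derive them from generic ultrafilters.
\item In \S\ref{sec:woodin} we prove the upper and lower bounds involving a Woodin cardinal.
\item In \S\ref{sec:ideals} we construct the ideal and finish Theorem A.
\item In \S\ref{sec:games} we prove Theorem B, and in \S\ref{sec:cohen} Theorem C.
\item In \S\ref{sec:problems} we list some problems.
\end{itemize}

\subsection*{Notation}
We write $Z=P_\kappa(\lambda)$ and $H=H_{\lambda^+}$. Note that $Z\in H$ and $P(Z)\subseteq H$. The pointwise image of $X$ under $j$ is $j[X]$. Inner models are transitive, contain all ordinals and satisfy $\ZFC$.

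\section{Ultrafilters and guides}\label{sec:guides}

We recall the notions we need from \cite{BG}. Let $N$ be a transitive model of $\ZFC^-$, a set or a class, in which our standing assumptions on $\kappa$ and $\lambda$ hold. An \emph{$N$-ultrafilter} is a fine ultrafilter $U$ on $P(Z)^N$ which is $\kappa$-complete and normal for sequences in $N$. We say that $U$:
\begin{itemize}
\item is \emph{weakly amenable} (wa) if $\{\xi<\lambda\mid A_\xi\in U\}\in N$ for all $\la A_\xi\mid\xi<\lambda\ra\in N$;
\item is \emph{good} if $\Ult(N,U)$ is well-founded;
\item has the \emph{countable intersection property} if any countably many of its members have a common element. This implies that $U$ is good.
\end{itemize}
The cardinal $\kappa$ is \emph{generically $\lambda$-supercompact with wa} if some set-forcing extension has a good wa $V$-ultrafilter. It is so \emph{for sets} if, for each regular $\theta>\lambda$, some set-forcing extension has a good wa $H_\theta$-ultrafilter.

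\begin{fact}[{\cite[\S2]{BG}}]\label{fact:ult}
Let $j:N\to M$ be the ultrapower by a good wa $N$-ultrafilter. Then $j$ has critical point $\kappa$, $j(\kappa)>\lambda$, $[\mathrm{id}]=j[\lambda]$ and $H_{\lambda^+}^M=H_{\lambda^+}^N$.
\end{fact}

\begin{definition}
A set $x\in Z$ is a \emph{guide} for $Y\subseteq H$ if:
\begin{enumerate}
\item $x\cap\kappa$ is an ordinal and $Y\cap\lambda\subseteq x$;
\item for every function $f:Z\to P(\lambda)$ in $Y$ there is $a\in Y\cap P(\lambda)$ such that $f(x)\cap x=a\cap x$.
\end{enumerate}
Let $\mathcal S$ be the set of countable $Y\subseteq H$ which have a guide. We call $\kappa$ \emph{$\lambda$-guided} if $\mathcal S$ is stationary, that is, if every $F:H^{<\omega}\to H$ has a member of $\mathcal S$ closed under it.
\end{definition}

The set $\mathcal S$ is a subset of $H$ and is definable over $H$. The next proof is an absoluteness argument of the kind used for virtual large cardinals, as in \cite{NW}.

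\begin{lemma}\label{lem:guided}
Suppose that $H_{\lambda^+}^N\in N$ and that, in some outer universe, there is a good wa $N$-ultrafilter $U$. Then $N\models$ ``$\kappa$ is $\lambda$-guided''.
\end{lemma}

\begin{proof}
Let $Z$ and $H$ be computed in $N$, let $j:N\to M$ be the ultrapower, and put $x=j[\lambda]\in j(Z)$. For $f:Z\to P(\lambda)$ in $N$, weak amenability shows that
$$a_f=\{\xi<\lambda\mid \{z\in Z\mid \xi\in f(z)\}\in U\}$$
belongs to $N$. Both $j(f)(x)\cap x$ and $j(a_f)\cap x$ are equal to $j[a_f]$.

Fix $F:H^{<\omega}\to H$ in $N$. In the outer universe, choose a countable $Y\subseteq H$ closed under $F$ and under $f\mapsto a_f$. Then $j[Y]$ is closed under $j(F)$. Moreover $x$ satisfies the definition of a guide for $j[Y]$, with respect to $j(\kappa)$ and $j(\lambda)$.

In $M$, consider the tree of finite attempts to enumerate a subset of $j(H)$ which is closed under $j(F)$ and has $x$ as a guide. A fixed bookkeeping specifies the place at which each required witness must appear. The set $j[Y]$ shows that this tree is ill-founded, so it has a branch in $M$. Hence $M$ has a member of $j(\mathcal S)$ closed under $j(F)$. Now apply elementarity.
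\end{proof}

Applying the lemma to $N=H_\theta$ for a regular $\theta>2^\lambda$ gives the following.

\begin{corollary}\label{cor:guided}
If $\kappa$ is generically $\lambda$-supercompact with wa for sets, then $\kappa$ is $\lambda$-guided.
\end{corollary}

The next lemma is a standard consequence of $2^\kappa$-supercompactness, and it is the only place where $2^\kappa\leq\lambda$ is needed.

\begin{lemma}\label{lem:woodins}
Suppose that $N\models$ ``$P(\kappa)$ exists and has size at most $\lambda$'', and that there is a good wa $N$-ultrafilter. Then in $N$, $\kappa$ is an inaccessible limit of Woodin cardinals.
\end{lemma}

\begin{proof}
Let $j:N\to M$ be the ultrapower. Since $\kappa$ is the critical point and $N$ and $M$ have the same subsets of $\kappa$, it is inaccessible in $N$ and $V_{\kappa+1}^N=V_{\kappa+1}^M$. Fix a surjection $e:\lambda\to V^N_{\kappa+1}$ in $N$. Then $e\in M$ and $j(e(\xi))=j(e)(j(\xi))$, so $j\restriction V^N_{\kappa+1}\in M$. Hence every extender derived from $j$ of length less than $j(\kappa)$ lies in $M$.

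For $B\in V^N_{\kappa+1}$, these extenders witness in $M$ that $\kappa$ is $\xi$-$j(B)$-strong for all $\xi<j(\kappa)$. So in $N$ some $\nu<\kappa$ is $\xi$-$B$-strong for all $\xi<\kappa$. Thus $\kappa$ is Woodin in $N$, and therefore in $M$. By elementarity, the Woodin cardinals of $N$ are unbounded in $\kappa$.
\end{proof}

\section{Generic supercompactness and Woodin cardinals}\label{sec:woodin}

For the upper bound we use Woodin's countable stationary tower $\mathbb Q_{<\gamma}$. Its conditions are the stationary sets $b\in V_\gamma$ of countable subsets of $\bigcup b$.

\begin{fact}[Woodin; see \cite{La}]\label{fact:tower}
Let $\gamma$ be Woodin and let $g\subseteq\mathbb Q_{<\gamma}$ be generic. Then $\gamma=\omega_1^{V[g]}$, and in $V[g]$ there is an elementary $i:V\to N$, with $N$ transitive, such that $i[\bigcup b]\in i(b)$ for all $b\in g$.
\end{fact}

\begin{theorem}\label{thm:upper}
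Suppose $\kappa$ is $\lambda$-guided and $\gamma>\lambda$ is Woodin. Then:
\begin{enumerate}
\item $\kappa$ is generically $\lambda$-supercompact with wa.
\item For some inaccessible $\eta\in(\lambda,\gamma)$, $V_\eta$ satisfies that $\kappa$ is generically $\lambda$-supercompact with wa for sets.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $g\subseteq\mathbb Q_{<\gamma}$ be generic with $\mathcal S\in g$, and let $i:V\to N$ be as in Fact \ref{fact:tower}. Then $i[H]\in i(\mathcal S)$, so $N$ has a guide $x\in i(Z)$ for $i[H]$. Put
$$U=\{A\in P(Z)^V\mid x\in i(A)\}.$$
This ultrafilter is fine because $i[\lambda]\subseteq x$.

Let $\la A_\xi\mid\xi<\lambda\ra\in V$, and define $f(z)=\{\xi\in z\mid z\in A_\xi\}$. Since $i(f)\in i[H]$, there is $a\subseteq\lambda$ in $V$ with $i(f)(x)=i(a)\cap x$. For $\xi<\lambda$,
$$A_\xi\in U\iff i(\xi)\in i(f)(x)\iff \xi\in a.$$
So $U$ is weakly amenable. If every $A_\xi$ is in $U$, then $a=\lambda$ and $i(f)(x)=x$, which says that $\triangle_{\xi<\lambda}A_\xi\in U$. So $U$ is $V$-normal. If $\alpha<\kappa$, then $i(\alpha)\subseteq x$ because $x\cap i(\kappa)$ is an ordinal containing $i(\alpha)$. Together with normality, this gives $V$-$\kappa$-completeness. Finally, $[f]_U\mapsto i(f)(x)$ embeds $\Ult(V,U)$ into $N$, so $U$ is good. This proves (1).

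For (2), let $\theta\in(\lambda,\gamma)$ be regular. In $V[g]$ the structure $\Ult(H_\theta^V,U)$ is countable, so its height is some $\alpha<\gamma$. Consider the statement that there is a wa $H_\theta^V$-ultrafilter such that the ordinals of its ultrapower embed into $\alpha$. It is $\Sigma^1_1$ in any codes for $H_\theta^V$ and $\alpha$. By absoluteness and homogeneity, it is forced over $V$ by $\Coll(\omega,|H_\theta|+\alpha)$. Let $h(\theta)<\gamma$ be the least $\alpha$ for which this is so. Then $h\in V$, and $\gamma$ is Mahlo. Any inaccessible $\eta\in(\lambda,\gamma)$ closed under $h$ is as required.
\end{proof}

For the lower bound we must bring a Woodin cardinal from a generic ultrapower back to the ground model. We use the following theorem, relativized to a real.

\begin{fact}[Woodin; see {\cite[\S6]{KW}}]\label{fact:hod}
Let $a$ be a real and assume $\Delta^1_2(a)$-determinacy. Then for a Turing cone of reals $x$, the ordinal $\omega_2^{L[x]}$ is a Woodin cardinal in $\HOD_a^{L[x]}$.
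\end{fact}

Statements like the next lemma are folklore in core model theory. We give a proof from Fact \ref{fact:hod}.

\begin{lemma}\label{lem:absolute}
Let $\rho$ be an infinite cardinal and $A\subseteq\rho$. Suppose a set-forcing extension $V[G]$ has an inner model $M$ such that $A\in M$ and $M$ has a Woodin cardinal greater than $\rho$ with a measurable above it. Then $V$ has an inner model which contains $A$ and has a Woodin cardinal greater than $\rho$.
\end{lemma}

\begin{proof}
Let $f:\omega\to\rho$ be generic over $V[G]$ for $\rho^{<\omega}$. Let $a\in M[f]$ be the real coding $\{(m,n)\mid f(m)<f(n)\}$ and $f^{-1}[A]$. Then $a$ and the pair $(A,f)$ are definable from each other. Choose a large $\theta\geq\rho$ and a $\Coll(\omega,\theta)$-generic $g$ over $V[f]$ such that $G\in V[f][g]$.

By Martin and Steel \cite{MS}, $\Pi^1_2(a)$-determinacy holds in $M[f]$. Two $\Sigma^1_2(a)$ formulas which define complementary sets in $V[f][g]$ also do so in $M[f]$, by Shoenfield absoluteness. That a given strategy wins the corresponding game is a $\Pi^1_2$ statement. Hence $\Delta^1_2(a)$-determinacy holds in $V[f][g]$. There, let $z$ be the base of a cone as in Fact \ref{fact:hod}.

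Let $B\subseteq\theta$ be a set in $V$ coding $A$ and a name for $z$, and put $W=L[B][f][g]$. Then $W=L[x]$ for a real $x\geq_T z$. So $\gamma=\omega_2^W>\rho$ is Woodin in $\HOD^W_{A,f}$.

Let $E$ be the set of all $f':\omega\to\rho$ which differ from $f$ at finitely many places. Let $N=\HOD^W_{A,E}$, where $A$ and $E$ are each allowed as a single parameter. The forcing $\rho^{<\omega}\times\Coll(\omega,\theta)$ is weakly homogeneous through automorphisms fixing the canonical name for $E$. Hence $N$ is a definable inner model of $L[B]$, and so of $V$. Also $A\in N$, $f$ is generic over $N$, and $N[f]\subseteq\HOD^W_{A,f}$.

We claim that equality holds. Let $C=\{\xi<\zeta\mid W\models\varphi(\xi,A,f)\}$, where $\varphi$ may have ordinal parameters. In $L[B]$, define
$$\tau=\{(p,\xi)\in\rho^{<\omega}\times\zeta\mid (p,\emptyset)\Vdash\varphi(\xi,\check A,\dot f)\}.$$
Each $f'\in E$ is generic together with $g$, and $L[B][f'][g]=W$. Every $q\in\rho^{<\omega}$ is extended by a member of $E$. Using the homogeneity of the second factor, we get that $(p,\xi)\in\tau$ if and only if $W\models\varphi(\xi,A,f')$ for all $f'\in E$ extending $p$. So $\tau\in N$, and
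$$C=\{\xi\mid\exists n\ (f\restriction n,\xi)\in\tau\}\in N[f].$$
Thus $N[f]=\HOD^W_{A,f}$. Forcing of size less than $\gamma$ cannot make $\gamma$ Woodin \cite{HW}, so $\gamma$ is Woodin in $N$.
\end{proof}

\begin{theorem}\label{thm:lower}
Suppose $2^\kappa\leq\lambda$ and $\kappa$ is generically $\lambda$-supercompact with wa. Then a forcing extension has an inner model $N$ such that $H_{\lambda^+}^N=H$, $\kappa$ is $\lambda$-guided in $N$, and $N$ has a Woodin cardinal above $\lambda$.
\end{theorem}

\begin{proof}
Let $j:V\to M\subseteq V[G]$ be the ultrapower by a good wa $V$-ultrafilter, and let $\rho=(\lambda^+)^V$. By Lemma \ref{lem:woodins} and Fact \ref{fact:ult}, $M$ has infinitely many Woodin cardinals above $\rho$, and $H_{\lambda^+}^M=H$. In particular the poset $\mathbb C=({}^{<\rho}2)^V$ belongs to $M$.

Let $A\subseteq\rho$ be $\mathbb C$-generic over $V[G]$. Then $M[A]$ is an inner model of $V[A][G]$, and it still has infinitely many Woodin cardinals above $\rho$. By Lemma \ref{lem:absolute}, applied in $V[A]$, there is an inner model $N\subseteq V[A]$ with $A\in N$ and a Woodin cardinal above $\rho$.

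By genericity, every subset of $\lambda$ in $V$ has the form $\{\xi<\lambda\mid\alpha+\xi\in A\}$ for some $\alpha<\rho$. The forcing $\mathbb C$ adds no subsets of $\lambda$ to $V$. So $H_{\lambda^+}^N=H$, and $N$ computes $\mathcal S$ correctly. By Lemma \ref{lem:guided}, $\mathcal S$ is stationary in $V$. It stays stationary in $V[A]$, as $\mathbb C$ is countably closed. Therefore it is stationary in $N$.
\end{proof}

\begin{corollary}\label{cor:sets}
\begin{enumerate}
\item If there is a Woodin cardinal above $\lambda$, then the following are equivalent: $\kappa$ is $\lambda$-guided; $\kappa$ is generically $\lambda$-supercompact with wa for sets; $\kappa$ is generically $\lambda$-supercompact with wa.
\item For $\lambda\geq2^\kappa$, generic $\lambda$-supercompactness with wa has strictly greater consistency strength than its version for sets. So if it is consistent, it does not follow from the version for sets.
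\end{enumerate}
\end{corollary}

\begin{proof}
The full version implies the version for sets, so (1) follows from Corollary \ref{cor:guided} and Theorem \ref{thm:upper}(1). By Theorems \ref{thm:lower} and \ref{thm:upper}(2), the full version proves that the version for sets is consistent. Now (2) follows from G\"odel's second incompleteness theorem.
\end{proof}

\section{Precipitous ideals}\label{sec:ideals}

By a \emph{normal ideal} we mean a proper, fine, $\kappa$-complete, normal ideal on $Z$. Such an ideal $I$ is \emph{$\lambda$-measuring} if for every $B\in I^+$ and every sequence $\la A_\xi\mid\xi<\lambda\ra$ of subsets of $Z$ there is $B'\subseteq B$ in $I^+$ such that, for each $\xi$, either $B'\setminus A_\xi\in I$ or $B'\cap A_\xi\in I$. A normal ideal is $\lambda$-measuring exactly when its generic ultrafilters are weakly amenable \cite[\S7]{BG}.

\begin{lemma}\label{lem:induced}
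If $\dot U$ is a name for a wa $V$-ultrafilter, then $I=\{A\subseteq Z\mid\ \Vdash \check A\notin\dot U\}$ is a normal $\lambda$-measuring ideal.
\end{lemma}

\begin{proof}
Fineness, completeness and normality are inherited from $\dot U$. Let $B\in I^+$ and $\la A_\xi\mid\xi<\lambda\ra$ be given. By weak amenability there are $a\subseteq\lambda$ and a condition $p$ forcing that $B\in\dot U$ and $\{\xi\mid A_\xi\in\dot U\}=a$. Let $A'_\xi=A_\xi$ for $\xi\in a$, and $A'_\xi=Z\setminus A_\xi$ otherwise. Then $p$ forces $B'=B\cap\triangle_{\xi<\lambda}A'_\xi$ into $\dot U$. So $B'\in I^+$, and $B'\setminus A'_\xi\subseteq\{z\mid\xi\notin z\}\in I$.
\end{proof}

Saturated measuring ideals, unlike precipitous ones, do have the full strength of supercompactness.

\begin{proposition}\label{prop:saturated}
If $I$ is a normal $\lambda^+$-saturated $\lambda$-measuring ideal, then forcing with $I^+$ preserves $H$ and makes $\kappa$ $\lambda$-supercompact.
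\end{proposition}

\begin{proof}
Diagonal unions provide suprema for subsets of $P(Z)/I$ of size at most $\lambda$. By saturation, this algebra is complete. So a name for a subset of $\lambda$ is given by a sequence $\la [A_\xi]_I\mid\xi<\lambda\ra$ of Boolean values. Since $I$ is $\lambda$-measuring, densely many conditions decide all of them. Thus no subset of $\lambda$ is added, and $H$ is preserved. The generic ultrafilter is then a normal fine measure on $Z$ in the extension.
\end{proof}

The tree in the next proof is modelled on the one which \cite{FMZ} and \cite{BG} build from a winning strategy; see \cite{FG} for related constructions from generic embeddings. We have no strategy. In its place, we collapse the family of dense sets of the given forcing and use the branching of the tree to meet all of them.

\begin{theorem}\label{thm:ideal}
If $\kappa$ is generically $\lambda$-supercompact with wa, then some forcing extension with the same $H_{\lambda^+}$ has a normal precipitous $\lambda$-measuring ideal.
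\end{theorem}

\begin{proof}
Let $\mathbb B$ be a complete Boolean algebra and $\dot U$ a $\mathbb B$-name for a good wa $V$-ultrafilter. For $A\subseteq Z$, let $\|A\|$ be the Boolean value of ``$\check A\in\dot U$''. For $b\in\mathbb B^+$, let
$$I_b=\{A\subseteq Z\mid b\wedge\|A\|=0\}.$$
By Lemma \ref{lem:induced}, each $I_b$ is normal and $\lambda$-measuring. If some $I_b$ is $\lambda^+$-saturated, apply Proposition \ref{prop:saturated} and take the dual ideal of the resulting measure. So assume that none is. For each $b$, fix $I_b$-positive sets $B^b_\xi$, for $\xi<\lambda^+$, whose pairwise intersections lie in $I_b$.

Let $K$ be generic for the $\lambda^+$-closed collapse of $2^{|\mathbb B|}+\lambda^+$ to $\lambda^+$. This forcing adds no $\lambda$-sequences. In $V[K]$, list the dense open subsets of $\mathbb B^+$ \emph{which lie in $V$} as $\la D_\xi\mid\xi<\lambda^+\ra$. Let $T=(\lambda^+)^{<\omega}$. By recursion on $t\in T$, define $b_t\in\mathbb B^+$ and $C_t\subseteq Z$ with $b_t\leq\|C_t\|$. Start with $b_\emptyset=1$ and $C_\emptyset=Z$. Given $t$ and $\xi<\lambda^+$, put
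$$C_{t^\frown\xi}=C_t\cap B^{b_t}_\xi,$$
and choose $b_{t^\frown\xi}\in D_\xi$ below $b_t\wedge\|B^{b_t}_\xi\|$.

Let $r:\omega\to\lambda^+$ be $T$-generic over $V[K]$. Since $r$ is onto, the conditions $b_{r\restriction n}$ generate a $V$-generic filter on $\mathbb B$. Let $U_r$ be the interpretation of $\dot U$ by this filter. It is a good wa $V$-ultrafilter. The models $V$ and $V[K]$ have the same $H$ and the same functions from $Z$ to the ordinals. So $U_r$ is also a good wa $V[K]$-ultrafilter.

We claim that for every $t\in T$,
\begin{equation}\label{eq:code}
C_t\in U_r\iff t\subseteq r.
\end{equation}
If $t\subseteq r$, this follows from $b_t\leq\|C_t\|$. Otherwise there are $s$ and $\xi\neq\eta$ with $s^\frown\xi\subseteq t$ and $s^\frown\eta\subseteq r$. Then $B^{b_s}_\eta\in U_r$. Also $B^{b_s}_\xi\cap B^{b_s}_\eta\notin U_r$, because $b_s$ is in the generic filter. Hence $B^{b_s}_\xi\notin U_r$, and its subset $C_t$ is not in $U_r$ either.

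Work in $V[K]$. For $A\subseteq Z$, let $\pi(A)$ be the Boolean value of ``$\check A\in U_{\dot r}$'' in the completion of $T$. Then $\pi$ is a Boolean homomorphism. By Lemma \ref{lem:induced}, its kernel $I$ is a normal $\lambda$-measuring ideal. By (\ref{eq:code}), $\pi(C_t)=t$. So $\pi$ embeds $P(Z)/I$ densely into the completion of $T$. It follows that every $I^+$-generic ultrafilter is $U_r$ for some $T$-generic $r$, and so is good. Thus $I$ is precipitous.
\end{proof}

\begin{proof}[Proof of Theorem A]
Clause (1) implies (2), as witnessed by the generic ultrafilter of the ideal. Clause (2) gives (1) in a forcing extension by Theorem \ref{thm:ideal}. Clause (3) implies (2) by Corollary \ref{cor:sets}(1). Clause (2) gives (3) in an inner model of a forcing extension, by Theorem \ref{thm:lower} and Corollary \ref{cor:sets}(1). None of these steps changes $H_{\lambda^+}$.
\end{proof}

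\section{The games are stronger}\label{sec:games}

In $sG_\omega(\kappa,\lambda)$, the challenger plays an elementary chain of basic $(\kappa,\lambda)$-models $M_n$, each containing the earlier moves. The judge answers with an increasing sequence of $M_n$-ultrafilters $U_n$. She wins if she can always move and $\bigcup_nU_n$ has the countable intersection property \cite[\S4]{BG}.

It is always legal for the challenger to play a transitive $M_n\prec H$ of size $\lambda$ which is closed under ${<}\kappa$-sequences and contains $\lambda$ and the earlier moves. We call such moves \emph{elementary}. They are the only ones we use.

The next argument resembles the reflection arguments for iterable cardinals in \cite{GW}.

\begin{theorem}\label{thm:reflect}
Suppose $2^\kappa\leq\lambda$ and the challenger has no winning strategy in $sG_\omega(\kappa,\lambda)$. Then there is a transitive set $M'\models\ZFC$ such that:
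\begin{enumerate}
\item $H_{\lambda^+}^{M'}\prec H$ and $V_\kappa\prec M'$;
\item $M'$ has a proper class of Woodin cardinals;
\item $\kappa$ is $\lambda$-guided in $M'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a strategy for the challenger which makes elementary moves, and a run in which the judge defeats it. Let $N=\bigcup_nM_n\prec H$ and $U=\bigcup_nU_n$. Then $U$ is an $N$-ultrafilter with the countable intersection property. It is weakly amenable because $U_n\in M_{n+1}$.

Let $j:N\to M$ be the ultrapower. By Lemma \ref{lem:woodins}, $\kappa$ is an inaccessible limit of Woodin cardinals in $N$, and hence in $V$. Also $V_\kappa\in N$. Put $M'=j(V_\kappa)$. Then $V_\kappa\prec M'$, so $M'$ satisfies $\ZFC$ and (2). By Fact \ref{fact:ult}, $H_{\lambda^+}^{M'}=H_{\lambda^+}^M=N$, which gives (1).

It follows that $U$ is also a wa $M'$-ultrafilter. The countable intersection property makes it good as an $M'$-ultrafilter. So Lemma \ref{lem:guided}, applied to $M'$, gives (3).
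\end{proof}

\begin{proof}[Proof of Theorem B]
By Corollary \ref{cor:sets}(1), the model $M'$ of Theorem \ref{thm:reflect} satisfies clauses (2) and (3) of Theorem A at $\kappa,\lambda$. Collapse a countable elementary submodel of $M'$ containing $\kappa$ and $\lambda$, and take the generic extension of it given by Theorem \ref{thm:ideal}. This model satisfies clause (1).
\end{proof}

\begin{corollary}\label{cor:challenger}
Under the hypothesis of Theorem B, there are $\bar\kappa<\bar\lambda<\kappa$ such that $\bar\kappa$ is generically $\bar\lambda$-supercompact with wa and the challenger has a winning strategy in $sG_\omega(\bar\kappa,\bar\lambda)$.
\end{corollary}

\begin{proof}
Call $(\bar\kappa,\bar\lambda)$ a \emph{guided pair} if it satisfies the standing assumptions, $2^{\bar\kappa}\leq\bar\lambda$, and $\bar\kappa$ is $\bar\lambda$-guided. Since $V_\kappa\prec M'$, there is a guided pair in $V_\kappa$. Choose one with $\bar\kappa$ least. There is a Woodin cardinal above $\bar\lambda$, so $\bar\kappa$ is generically $\bar\lambda$-supercompact with wa by Theorem \ref{thm:upper}. If the challenger had no winning strategy in $sG_\omega(\bar\kappa,\bar\lambda)$, then Theorem \ref{thm:reflect} would give a guided pair in $V_{\bar\kappa}$. This contradicts minimality.
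\end{proof}

\section{Adding a Cohen real}\label{sec:cohen}

The proof of Theorem C builds a perfect tree of runs, as is done for cut and choose games in \cite[\S2]{HSTW}. The role of the Cohen real is the one it has in Hamkins's gap forcing theorem \cite{Ha}.

\begin{proof}[Proof of Theorem C]
By the L\'evy--Solovay theorem, $\kappa$ is $\lambda$-supercompact in $V$ if and only if it is so in $V[c]$. A normal fine measure gives the judge a winning strategy. So it suffices to start with a winning strategy $\sigma\in V[c]$ and to find a normal fine measure in $V[c]$.

Work in $V[c]$, and compute $Z$ and $H$ there. We use repeatedly that every set contained in $V$ is a countable union of members of $V$. A \emph{position} is a finite run according to $\sigma$ in which the challenger makes elementary moves and the judge has moved last. Write $M_p$ and $U_p$ for the last moves of a position $p$. Any position can be extended so that its model contains a given element of $H$.

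\smallskip
\emph{Step 1. There is a position $p_0$ with $Z\cap V\in U_{p_0}$.}
For each $z\in Z$, write $z=\bigcup_nz_n$ with $z_n\in V$. Take a position $p$ whose model contains the map $(z,n)\mapsto z_n$, and put
$$a_n=\{\xi<\lambda\mid\{z\mid\xi\in z_n\}\in U_p\}.$$
By fineness and completeness, $\lambda=\bigcup_na_n$. So for some $n$ there is $d\subseteq a_n$ in $V$ of size $\lambda$. Let $e:d\to\lambda$ be a bijection in $V$. Extend $p$ to a position $p_0$ whose model contains $d$, $e$ and $Z\cap V$. By normality, for $U_{p_0}$-almost all $z$ we have $d\cap z\subseteq z_n$, and $z$ is closed under $e$ and $e^{-1}$. For such $z$, we get $z=e[d\cap z_n]\in V$.

\smallskip
Say that positions $q$ and $q'$ \emph{disagree on} $A$ if $A\in U_q$ and $Z\setminus A\in U_{q'}$.

\smallskip
\emph{Step 2. Some position $p_1$ extending $p_0$ has no two extensions which disagree on a set $A\in V$.}
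Suppose not. For a large $\theta$, choose in $V$ a countable $X_0\prec H_\theta^V$ containing names for all the objects involved. Then $X=X_0[c]\prec H_\theta^{V[c]}$ and $X\cap V=X_0$. In $V$, list the subsets of $Z\cap V$ which belong to $X_0$ as $\la A_n\mid n<\omega\ra$.

Using the elementarity of $X$, build positions $p_s\in X$ extending $p_0$, for $s\in2^{<\omega}$, such that:
\begin{itemize}
\item $p_{s^\frown0}$ and $p_{s^\frown1}$ properly extend $p_s$ and disagree on some $A_n$;
\item $A_n\in M_{p_s}$ for all $n<|s|$.
\end{itemize}
For $r\in2^\omega$, let $U^r=\bigcup_kU_{p_{r\restriction k}}$ and $\Phi(r)=\{n\mid A_n\in U^r\}$. The map $\Phi$ is continuous and injective. So its range is the uncountable set $[T]$ of branches of a tree $T\subseteq2^{<\omega}$.

Each $U^r$ comes from a run according to $\sigma$, so it has the countable intersection property. Hence there is $x\in Z\cap V$ with $\Phi(r)=\{n\mid x\in A_n\}$. In particular $\Phi(r)\in V$. Thus $[T]\subseteq V$.

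Fix a name $\dot T$ for $T$. Since $c$ is countable, some condition $u\in c$ forces uncountably many reals of $V$ into $[\dot T]$. The tree $\{t\mid u\Vdash t\in\dot T\}$ belongs to $V$, is contained in $T$, and has uncountably many branches in $V$. So it has a perfect subtree in $V$. The branch of that subtree determined by $c$ is in $[T]\setminus V$, a contradiction.

\smallskip
\emph{Step 3. No two extensions of $p_1$ disagree on any set.}
Suppose $q$ and $q'$ disagree on $B$. Write $B\cap V=\bigcup_nB_n$ with $B_n\in V$. Extend $q$ so that its model contains $\la B_n\mid n<\omega\ra$. By Step 1 and completeness, some $B_n$ is in the resulting ultrafilter. Now extend $q'$ so that its model contains $B_n$. Its ultrafilter contains $Z\setminus B_n$. This contradicts Step 2.

\smallskip
Let $U$ be the union of all $U_q$ with $q$ extending $p_1$. Every $\lambda$-sequence of subsets of $Z$ belongs to $M_q$ for some such $q$, and by Step 3 we have $U\cap M_q=U_q$. So $U$ is a normal fine $\kappa$-complete ultrafilter on $Z$.
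\end{proof}

\begin{corollary}
In $V[c]$, for every regular $\delta$ with $\omega<\delta\leq\lambda^+$, the judge has a winning strategy in the game $G_\delta(\kappa,\lambda)$ of \cite{BG} if and only if $\kappa$ is $\lambda$-supercompact.
\end{corollary}

\begin{proof}
A winning strategy for $G_\delta(\kappa,\lambda)$ also wins $sG_\omega(\kappa,\lambda)$. Indeed, its move at stage $\omega$ is an ultrafilter for a countably closed model, and it contains all the earlier moves. The converse is immediate.
\end{proof}

\section{Open problems}\label{sec:problems}

For $\lambda\geq2^\kappa$, the table lists the notions of this paper in order of increasing consistency strength. Entries in the same row are equiconsistent, and a double line marks a strict increase.

\begin{center}
\begin{tabular}{c}
\hline
generically $\lambda$-supercompact with wa for sets\\
\hline\hline
generically $\lambda$-supercompact with wa; normal precipitous $\lambda$-measuring ideal\\
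\hline\hline
the challenger has no winning strategy in $sG_\omega(\kappa,\lambda)$\\
\hline
the judge has a winning strategy in $sG_\omega(\kappa,\lambda)$\\
\hline
$\lambda$-supercompact; normal $\lambda^+$-saturated $\lambda$-measuring ideal\\
\hline
\end{tabular}
\end{center}

\begin{question}
Is a winning strategy for the judge in $sG_\omega(\kappa,\lambda)$, or in $G_{\omega_1}(\kappa,\lambda)$, equiconsistent with $\lambda$-supercompactness?
\end{question}

By Theorem B, a proof cannot use only the precipitous ideal or the generic embedding. By Theorem C, a model in which the judge wins and $\kappa$ is not $\lambda$-supercompact cannot be an extension by a Cohen real.

\begin{question}
What is the consistency strength of a normal $\lambda$-measuring ideal whose quotient adds no countable sequences of ordinals?
\end{question}

\begin{question}
Do Theorems A and B hold when $\kappa<\lambda<2^\kappa$?
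\end{question}

\end{document}
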